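# A Komlós–Major–Tusnády Theorem for the Periodogram of Nonlinear Time Series and Adaptive Confidence Bands for the Spectral Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the integrated periodogram of a nonlinear stationary time series can be coupled with its Gaussian limit with uniform error of order $\log T/\sqrt T$, and that no coupling does better. The series is a smooth function of Gaussian innovations. Finitely many moments and a polynomial decay of dependence suffice. The coupling yields confidence bands that hold simultaneously over all frequencies and over truncation lags up to $o(T/\log^3T)$, with critical values that do not depend on the process. It also yields honest adaptive bands for the spectral density itself.

## 1. Introduction

Let $X_1,\dots,X_T$ be observations from a stationary process with autocovariances $\gamma(h)$ and spectral density $f$. With $\lambda_k=2\pi k/T$ and $N=\lfloor (T-1)/2\rfloor$, the periodogram and the integrated periodogram are
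$$
I_k=\frac1{2\pi T}\Big|\sum_{t=1}^TX_te^{-it\lambda_k}\Big|^2,\quad 1\le k\le N,\qquad F_T(\lambda)=\frac{2\pi}T\sum_{k\le N:\ \lambda_k\le\lambda}I_k,\quad 0\le\lambda\le\pi .
$$
Put $F(\lambda)=\int_0^\lambda f$. Under weak dependence, $\sqrt T(F_T-F)$ converges in distribution to a Gaussian process $\mathbb G$; see Grenander and Rosenblatt (1953), Ibragimov (1963) and Dahlhaus (1988).

Every smoothed periodogram is a linear functional of $F_T$, but weak convergence gives no information at the shrinking scales on which smoothing takes place. In density estimation this information comes from the coupling of Komlós, Major and Tusnády (1975, 1976). Our main result is its counterpart in spectral analysis. For a suitable copy $\mathbb G_T$ of $\mathbb G$,
$$
E\sup_{0\le\lambda\le\pi}\big|\sqrt T\{F_T(\lambda)-F(\lambda)\}-\mathbb G_T(\lambda)\big|\le C\,\frac{\log T}{\sqrt T},\tag{1}
$$
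and this order is optimal.

Simultaneous inference for $f$ has so far been developed one statistic at a time. Woodroofe and Van Ness (1967) and Liu and Wu (2010) obtained Gumbel limits for the maximal deviation of a lag-window estimator. Yang and Zhou (2022) treated locally stationary series, and Neumann and Paparoditis (2008) gave bootstrap bands for a smoothed spectral density. The starting point of the present paper is Kreiss, Leucht and Paparoditis (2024). They prove a Gaussian approximation for the maximum over the Fourier frequencies, for one deterministic truncation lag $M$. For $M\asymp T^{1/5}$ their rate is at best $T^{-2/35}$. Their bands require $M^3/T\to0$ and a second bandwidth, and they cover the mean of the estimator. The treatment of the bias is left open there.

For Gaussian white noise the $I_k$ are independent exponentials, and (1) follows from the Komlós–Major–Tusnády theorem. For Gaussian series, Arak (1971) studied the rate of convergence of the supremum statistic, and Golubev, Nussbaum and Zhou (2010) proved asymptotic equivalence with a white noise model. Rates for individual linear functionals of the periodogram are given by Bardet, Doukhan and León (2008) and Ben Hariz, Bui and Esstafa (2026). The coupling of Berkes, Liu and Wu (2014) concerns partial sums in time and does not apply to sums over frequencies. We are not aware of a result with the rate (1) for a non-Gaussian series.

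The difficulty is that about $T/\log T$ dependent quadratic forms must be coupled jointly. We start from a Stein kernel, as do Chatterjee (2012) for random walks and Ledoux, Nourdin and Peccati (2015) for transport inequalities. The key step is to split this kernel into two triangular parts according to scale, in the manner of the paraproduct of Bony (1981). A single Gaussian interpolation then handles all scales at once, and no logarithm is lost by adding errors over scales.

Section 2 states the assumptions. Section 3 contains the coupling theorems and Section 4 the confidence bands. All proofs are in Section 5.

## 2. Set up and Assumptions

Write $\|Y\|_p=(E|Y|^p)^{1/p}$, and let $\partial_i$ be the weak (Malliavin) derivative with respect to the innovation $e_i$.

**Assumption 1.** The process is centered and $X_t=g(e_t,e_{t-1},\dots)$, where the $e_t$ are i.i.d. standard normal. For some $m>20$, $X_0$ is three times weakly differentiable in $L^m$ and
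$$
\sum_{r=1}^3\ \sum_{i_1,\dots,i_r\ge0}(1+i_1+\dots+i_r)\,\|\partial_{-i_1}\cdots\partial_{-i_r}X_0\|_m\le A<\infty .
$$

This is a differential version of the physical dependence conditions of Wu (2005). The observations may be far from Gaussian. After centering, the following processes are covered.

* Linear processes $\sum_j\psi_j\varepsilon_{t-j}$ with $\sum_j j|\psi_j|<\infty$ and $\varepsilon_t=h(e_t)$, where $h$ and its first three derivatives have $m$ Gaussian moments. This allows uniform and gamma innovations, and Student innovations with more than $m$ degrees of freedom.
* Bilinear processes $X_t=(a+be_{t-1})X_{t-1}+e_t$ with $\|a+be_0\|_m<1$.
* Recursions $X_t=\mu(X_{t-1})+\sigma(X_{t-1})e_t$, including ARCH models, where the first three derivatives of $\mu$ and $\sigma$ are bounded and $\big\|\sup_x|\mu'(x)+\sigma'(x)e_0|\big\|_{3m}<1$.

Assumption 1 asks for slower decay than Kreiss et al. (2024), but for more moments and for differentiability. Discrete-valued series and discontinuous threshold models are not covered.

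**Assumption 2.** $\min_\lambda f(\lambda)\ge c_f>0$.

The last assumption is needed only for the confidence bands.

**Assumption 3.** The lag-window $w:\mathbb R\to\mathbb R$ is even and Lipschitz, vanishes outside $[-1,1]$, and satisfies $w(0)=1$.

Define
$$
c_{hj}=\frac1{4\pi^2}\sum_{t\in\mathbb Z}\operatorname{cum}(X_0,X_h,X_t,X_{t+j}),\qquad \kappa(\lambda,\mu)=\sum_{h,j\in\mathbb Z}c_{hj}\cos(h\lambda)\cos(j\mu).
$$
The limit $\mathbb G$ is the continuous centered Gaussian process with
$$
E\,\mathbb G(\lambda)\mathbb G(\mu)=2\pi\int_0^{\lambda\wedge\mu}f^2+\int_0^\lambda\!\!\int_0^\mu\kappa .
$$
We write $f_k=f(\lambda_k)$. For $z,a\in\mathbb R^N$ let
$$
\|z\|_*=\max_{K\le N}|z_1+\dots+z_K|,\qquad \|a\|_{BV}=|a_N|+\sum_{k<N}|a_{k+1}-a_k| .
$$
Summation by parts gives $|\langle a,z\rangle|\le\|a\|_{BV}\|z\|_*$. The probability space is enlarged whenever necessary.

## 3. Strong Gaussian Approximation for the Periodogram

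**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(i) There is a constant $C$, depending on the process, such that for every $T\ge3$ inequality (1) holds for a suitable process $\mathbb G_T$ with the law of $\mathbb G$.*

*(ii) For any processes $\mathbb G_T$ with continuous paths, however they are coupled with the data,*
$$
P\Big(\sup_\lambda\big|\sqrt T\{F_T(\lambda)-F(\lambda)\}-\mathbb G_T(\lambda)\big|\ge 3c_f\frac{\log T}{\sqrt T}\Big)\to1 .
$$

Thus the Wasserstein distance for the supremum norm between $\sqrt T(F_T-F)$ and its limit has exact order $\log T/\sqrt T$.

For inference it is useful to separate the fourth order cumulants from the leading term, and to have constants that are uniform in the process.

**Theorem 2.** *Let Assumptions 1 and 2 hold. For every $T\ge3$ there are i.i.d. standard normal variables $\xi_1,\dots,\xi_N$ and a random continuous function $R$ such that*
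$$
I_k=f_k+f_k\xi_k+T^{-1/2}R(\lambda_k)+\varepsilon_k,\qquad k=1,\dots,N,\tag{2}
$$
*where*
$$
E\|\varepsilon\|_*\le C\log T,\qquad P(\|R\|_\infty>x)\le2e^{-x^2/C}\quad(x>0).
$$
*The constant $C$ depends only on $m$, $A$ and $c_f$.*

**Remark 1.**

(i) On one probability space and for all weight vectors $a$ at once, including data-dependent ones,
$$
\Big|\sum_ka_k(I_k-f_k-f_k\xi_k)\Big|\le T^{-1/2}\|R\|_\infty\sum_k|a_k|+\|a\|_{BV}\|\varepsilon\|_* .
$$
This reduces the study of smoothed periodograms to a Gaussian regression model.

(ii) By the Komlós–Major–Tusnády theorem and summation by parts, $f_k+f_k\xi_k$ in (2) may be replaced by $f_kE_k$ with i.i.d. standard exponential $E_k$. Whittle's model is therefore accurate, in partial sums, up to the term in $R$ and an error of order $\log T$.

(iii) For partial sums in time, $m$ moments permit in general only a coupling error $o(T^{1/m})$. For sums over frequencies the error is logarithmic, although no exponential moments are assumed.

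## 4. Confidence Bands for the Spectral Density

For a truncation lag $M$ define
$$
\widehat f_M(\lambda)=\sum_{k=1}^Na_k(M,\lambda)I_k,\qquad a_k(M,\lambda)=\frac2T\sum_{|j|\le M}w(j/M)\cos(j\lambda)\cos(j\lambda_k).
$$
This is the lag-window estimator based on circular autocovariances, with the frequencies $0$ and $\pi$ removed. It is not affected by an unknown mean. Put
$$
f_M(\lambda)=\frac1{2\pi}\sum_{|j|\le M}w(j/M)\gamma(j)\cos(j\lambda),\qquad s_M^2(\lambda)=\sum_{k=1}^Na_k^2(M,\lambda).
$$
For a set $\mathcal M\subset[M_-,M_+]$ of positive integers and i.i.d. standard normal $\xi_k$, let
$$
D=\max_{M\in\mathcal M}\sup_{\lambda\in[0,\pi]}\frac{|\widehat f_M(\lambda)-f_M(\lambda)|}{s_M(\lambda)|\widehat f_M(\lambda)|},\qquad 
D^*=\max_{M\in\mathcal M}\sup_{\lambda\in[0,\pi]}\frac{|\sum_ka_k(M,\lambda)\xi_k|}{s_M(\lambda)} .
$$
The law of $D^*$ involves no unknown quantity.

**Theorem 3.** *Under Assumptions 1–3 there is a constant $C$, depending only on $m,A,c_f$ and $w$, such that*
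$$
\sup_x|P(D\le x)-P(D^*\le x)|\le C\Delta_T,\qquad \Delta_T=\frac{\log T}{\sqrt{M_-}}+\Big(\frac{M_+\log^3T}T\Big)^{1/4}.
$$

Let $q$ be the $(1-\alpha)$-quantile of $D^*$. With probability $1-\alpha+O(\Delta_T)$, the intervals $\widehat f_M(\lambda)\pm q\,s_M(\lambda)|\widehat f_M(\lambda)|$ contain $f_M(\lambda)$ for all $\lambda$ and all $M\in\mathcal M$. Hence $M$ may be selected from $\mathcal M$ by any data-driven rule. For a single lag $M\asymp T^{1/5}$, the coverage error is $O(T^{-1/10}\log T)$.

To cover $f$ itself, we combine Theorem 3 with the method of Lepski (1991). We follow the approach of Giné and Nickl (2010) and Chernozhukov, Chetverikov and Kato (2014) for i.i.d. data. Let $u_T\le\log T$ be powers of two tending to infinity, arbitrarily slowly.

**Step 1.** Let $\mathcal M$ consist of the powers of two in $[\log^3T,\,T/\log^4T]$. Compute $q$ and $r_M=q\sup_\lambda s_M(\lambda)|\widehat f_M(\lambda)|$.

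**Step 2.** Let $\widehat M$ be the smallest $M\in\mathcal M$ such that $\|\widehat f_M-\widehat f_{M'}\|_\infty\le2(r_M+r_{M'})$ for all $M'\in\mathcal M$ with $M'\ge M$. Put $\widetilde M=\min\{u_T\widehat M,\max\mathcal M\}$.

**Step 3.** Report the band
$$
\mathcal B(\lambda)=\widehat f_{\widetilde M}(\lambda)\pm(1+u_T^{-1})\,q\,s_{\widetilde M}(\lambda)|\widehat f_{\widetilde M}(\lambda)| .
$$

Fix $m,A,c_f$, and constants $B,\bar s\ge1$. Let $\mathcal P_T(s)$ be the class of processes that satisfy Assumptions 1 and 2 and
$$
B^{-1}M^{-s}\le\|f_M-f\|_\infty\le BM^{-s}\qquad\text{for all }M\in\mathcal M.\tag{3}
$$

**Theorem 4.** *Under Assumption 3 there is a constant $C$ such that*
$$
\liminf_{T\to\infty}\ \inf_{1\le s\le\bar s}\ \inf_{\mathcal P_T(s)}P\Big(f(\lambda)\in\mathcal B(\lambda)\ \text{ and }\ |\mathcal B(\lambda)|\le C\sqrt{u_T}\Big(\frac{\log T}T\Big)^{\frac s{2s+1}}\text{ for all }\lambda\Big)\ge1-\alpha .
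$$

**Remark 2.** The band uses neither $s$ nor $B$. Up to the factor $\sqrt{u_T}$, its width is the minimax rate for estimation in supremum norm (Bentkus, 1985). If $w$ equals one near the origin, the upper bound in (3) holds for Hölder smoothness $s$, by Jackson's theorem. The lower bound is the usual self-similarity condition. Already in density estimation, honest adaptive bands do not exist without some such restriction (Low, 1997).

## 5. Auxiliary Lemmas and Proofs

We write $\lesssim$ for inequalities up to a constant that depends only on the fixed quantities in the statement being proved. We may assume that $T$ is large.

The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $xy$ is the coordinatewise product of two vectors. The Jacobian $\nabla\Phi$ with respect to the Gaussian variables has one row for each component of $\Phi$. For $z\in\mathbb R^T$ put $\hat z_k=T^{-1/2}\sum_tz_te^{-it\lambda_k}$. The vector $1_K\in\mathbb R^N$ is the indicator of $\{1,\dots,K\}$, and $\mathcal W$ is the $L^1$-Wasserstein distance for $\|\cdot\|_*$. Finally,
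$$
Z=(I_k-EI_k)_{k\le N},\qquad\Sigma_T=\operatorname{Cov}(Z).
$$

The first lemma collects known facts. Let $e'$ be an independent copy of $e$, and put $e^r=re+\sqrt{1-r^2}\,e'$.

**Lemma 1.** *(i) For Sobolev functions $\Phi_1,\dots,\Phi_n$ of $e$ with values in Euclidean spaces, and $1\le p\le m$,*
$$
\Big\|\max_i|\Phi_i-E\Phi_i|\Big\|_p\lesssim\sqrt{\log 2n}\ \Big\|\max_i\|\nabla\Phi_i\|_{HS}\Big\|_p .
$$
*(ii) For real Sobolev functions, $\operatorname{Cov}(\Phi,\Psi)=\int_0^1E\langle\nabla\Phi(e^r),\nabla\Psi(e)\rangle\,dr$.*

*(iii) A centered Gaussian vector $G\in\mathbb R^N$ satisfies $E\|G\|_*\lesssim\sqrt{\log T}\max_K\|\langle1_K,G\rangle\|_2$. Moreover,*
$$
\mathcal W\big(\mathcal N(0,\Sigma),\mathcal N(0,\Sigma')\big)\lesssim\big(T\log T\,\|\Sigma-\Sigma'\|_{op}\big)^{1/2}.
$$

*Proof.* Pisier (1986) shows that, for any norm, the $L^p$-norm of $\Phi-E\Phi$ is at most $\pi/2$ times that of $\nabla\Phi(e)\,e'$. Apply this to the maximum of the Euclidean norms. Then use Gaussian concentration in $e'$ and a union bound. This gives (i). Part (ii) is the standard covariance identity; see Chatterjee (2009). Part (iii) follows from the Gaussian maximal inequality and $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{op}\le\|\Sigma-\Sigma'\|_{op}^{1/2}$. ∎

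**Lemma 2.** *Under Assumption 1, $\sum_{h,j}(1+|h|+|j|)|c_{hj}|\lesssim1$ and $\sum_h(1+|h|)|\gamma(h)|\lesssim1$. In particular, $f$ and $\kappa$ are bounded and Lipschitz. Furthermore, $\max_k|EI_k-f_k|\lesssim T^{-1}$ and*
$$
\Sigma_T=\operatorname{diag}(f_k^2)+T^{-1}\big(\kappa(\lambda_k,\lambda_l)\big)_{k,l}+\mathsf E_T,\qquad\|\mathsf E_T\|_{op}\lesssim T^{-1}.\tag{4}
$$

*Proof.* Lemma 1(ii) gives $|\gamma(h)|\le\sum_i\|\partial_iX_0\|_2\|\partial_iX_h\|_2$, which proves the claim for $\gamma$.

For the cumulants we argue as in Nourdin and Peccati (2010). Let $\mathsf P_r\Phi=E[\Phi(e^r)\mid e]$ and $\Phi\star\Psi=\int_0^1\sum_i\mathsf P_r(\partial_i\Phi)\,\partial_i\Psi\,dr$. Then $\operatorname{Cov}(\Phi,\Psi)=E(\Phi\star\Psi)$, and $\star$ obeys the product rule in its second argument. Three applications give, for centered variables,
$$
\operatorname{cum}(\Phi_1,\dots,\Phi_4)=\sum_{(a,b,c)}E\big[((\Phi_1\star\Phi_a)\star\Phi_b)\star\Phi_c\big],
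$$
where the sum runs over the permutations of $(2,3,4)$.

Take $\Phi_\nu=X_{t_\nu}$ with $t_1=0$. Expand by the product rule, using that $\partial_i\mathsf P_r=r\mathsf P_r\partial_i$ and that $\mathsf P_r$ is a contraction on every $L^p$. By Hölder's inequality, the cumulant is bounded by finitely many expressions
$$
\sum_{i_1,i_2,i_3}\prod_{\nu=1}^4\|\partial^{(\nu)}X_{t_\nu}\|_4 .
$$
Here $i_1,i_2,i_3$ label the edges of a tree on $\{1,2,3,4\}$, and $\partial^{(\nu)}$ differentiates in the labels of the edges at $\nu$. The six differences $t_\nu-i$ between a vertex and an incident label determine all the variables, and their absolute sum bounds every $|t_\nu|$. Assumption 1 therefore gives
$$
\sum_{t_2,t_3,t_4}(1+|t_2|+|t_3|+|t_4|)\,|\operatorname{cum}(X_0,X_{t_2},X_{t_3},X_{t_4})|\lesssim1,
$$
which proves the claim for $c_{hj}$.

Now consider a joint cumulant of order $r\in\{2,4\}$ of the sums $\sum_tX_te^{\pm it\lambda_k}$. By Brillinger (1981, Theorem 4.3.2), it equals $(2\pi)^{r-1}T$ times the cumulant spectrum if the frequencies add up to a multiple of $2\pi$, and zero otherwise, up to an error bounded by the weighted sums above. Hence $EI_k=f_k+O(T^{-1})$ and
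$$
\operatorname{Cov}(I_k,I_l)=\{f_k^2+O(T^{-1})\}\mathbb 1_{k=l}+T^{-1}\kappa(\lambda_k,\lambda_l)+O(T^{-2}).
$$
This implies (4). ∎

For a centered random vector $U\in\mathbb R^T$, let $[U]_p$ be the supremum of the row sums and the column sums of the matrix $(\|\partial_iU_t\|_p)_{t,i}$.

**Lemma 3.** *Let $2\le p,p_1,p_2\le m$, and in (ii) and (iii) let $1/p=1/p_1+1/p_2$.*

*(i) $\|\langle x,U\rangle\|_p\lesssim[U]_p|x|$ for $x\in\mathbb R^T$. Also $\big\||\hat U|_\infty\big\|_p\lesssim[U]_p\sqrt{\log T}$ and $\big\|\|\nabla U\|_{op}\big\|_p\le[U]_pT^{1/p}$.*

*(ii) $\|\nabla U^\top z\|_p\le[U]_{p_1}\big(\sum_t\|z_t\|_{p_2}^2\big)^{1/2}$ for every random vector $z$.*

*(iii) For a deterministic matrix $\mathsf B$,*
$$
\|U^\top\mathsf BV-EU^\top\mathsf BV\|_p\lesssim\|\nabla(U^\top\mathsf BV)\|_p\lesssim[U]_{p_1}[V]_{p_2}\|\mathsf B\|_{HS}.
$$

*Proof.* Put $\rho_t=\sum_s|(\nabla U\nabla U^\top)_{ts}|$. Then $|\nabla U^\top z|^2\le\sum_t\rho_tz_t^2$ and $\|\rho_t\|_{p/2}\le[U]_p^2$. Minkowski's and Hölder's inequalities give (ii).

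The first two bounds in (i) follow from Lemma 1(i), since each $\hat U_k$ has squared gradient norm at most $T^{-1}\sum_t\rho_t$. The third follows from $\|\nabla U\|_{op}^2\le\max_t\rho_t$.

For (iii), write $\nabla(U^\top\mathsf BV)=\nabla U^\top\mathsf BV+\nabla V^\top\mathsf B^\top U$ and apply (ii) and (i). ∎

For $a\in\mathbb R^N$, let $\mathsf C(a)$ be the symmetric circulant $T\times T$ matrix with entries $\frac2T\sum_ka_k\cos((t-s)\lambda_k)$. It multiplies $\hat z_{\pm k}$ by $a_k$ and annihilates the remaining Fourier coefficients. Its rows sum to zero and have length $(2/T)^{1/2}|a|$. With $X=(X_1,\dots,X_T)^\top$,
$$
\mathsf C(a)\mathsf C(b)=\mathsf C(ab),\qquad|\mathsf C(a)z|^2=2\sum_ka_k^2|\hat z_k|^2,\qquad4\pi\langle a,I\rangle=X^\top\mathsf C(a)X .
$$

**Lemma 4.** *Suppose that $a$ takes the values $\alpha_1,\alpha_2,\dots$ on disjoint intervals and vanishes elsewhere. Then the absolute row sums of $\mathsf C(a)$ are $\lesssim|\alpha|\log T$.*

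*Proof.* Extend $a$ to an even $T$-periodic sequence, with zeros at the remaining frequencies. Let $\check a_u$, $-T/2<u\le T/2$, be the entry of $\mathsf C(a)$ at lag $u$. For integers $\delta\ge1$, Parseval's identity gives
$$
4\sum_u\check a_u^2\sin^2(\pi u\delta/T)=T^{-1}\sum_{k\bmod T}(a_{k+\delta}-a_k)^2\lesssim\delta|\alpha|^2/T .
$$
For $2^n\le|u|<2^{n+1}$ take $\delta=\max\{1,\lfloor T2^{-n-2}\rfloor\}$. The squared sine is then bounded below. By Cauchy–Schwarz, this dyadic block contributes $\lesssim|\alpha|$ to the row sum. Finally, $|\check a_0|\le|\alpha|$. ∎

**Lemma 5.** *Under Assumptions 1 and 3 there is $c>0$ such that, for $1\le M\le cT$ and $\lambda\in[0,\pi]$, the weights $a_k=a_k(M,\lambda)$ satisfy*
$$
\sum_k|a_k|\lesssim1,\qquad\|a\|_{BV}\lesssim\frac MT,\qquad s_M^2(\lambda)\asymp\frac MT,\qquad\sum_ka_k^2(\lambda_k-\lambda)^2\lesssim\frac1{MT},
$$
*and $|\sum_ka_kf_k-f_M(\lambda)|\lesssim M/T$.*

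*Proof.* We have $a_k=\frac{2\pi}T\{W(\lambda-\lambda_k)+W(\lambda+\lambda_k)\}$ with $W(x)=\frac1{2\pi}\sum_jw(j/M)e^{ijx}$. Apply the discrete Parseval identity to $W(x)$ and to $(1-e^{ix})W(x)$. Since $w$ is Lipschitz,
$$
\sum_ka_k^2\{1+M^2(\lambda_k-\lambda)^2\}\lesssim M/T .
$$
Cauchy–Schwarz then gives $\sum_k|a_k|\lesssim1$.

The same argument with integrals gives $\int_{-\pi}^\pi|W|\lesssim1$. Bernstein's inequality yields $\int_{-\pi}^\pi|W'|\lesssim M$, and clearly $\|W\|_\infty\lesssim M$. This bounds $\|a\|_{BV}$ and the error of the Riemann sum $\sum_ka_kf_k$.

Finally, $\sum_{k\bmod T}a_k^2=\frac4T\sum_jw^2(j/M)\cos^2(j\lambda)\gtrsim M/T$, because $w\ge1/2$ near zero and $\cos^2x+\cos^22x$ is bounded below. The omitted frequencies $0$ and $\pi$ contribute $O(M^2/T^2)$. ∎

The next proposition is the core of the paper.

**Proposition 1.** *Let Assumption 1 hold. Let $H$ be a centered Gaussian vector, independent of the data, such that $\operatorname{Cov}(H)\preceq c_0^{-1}\mathrm{Id}$ and $\Sigma:=\operatorname{Cov}(Z+H)\succeq c_0\mathrm{Id}$. Then*
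$$
\mathcal W\big(Z+H,\mathcal N(0,\Sigma)\big)\lesssim\log T,
$$
*with a constant depending only on $m$, $A$ and $c_0$.*

*Proof.* **Step 1: reduction to a periodic process.** Let $g_T(e_0,\dots,e_{1-T})=E[X_0\mid e_0,\dots,e_{1-T}]$, and define
$$
\widetilde X_t=g_T(e_t,\dots,e_1,e_T,\dots,e_{t+1}),\qquad t=1,\dots,T .
$$
The variables $X_t$ and $\widetilde X_t$ have the same conditional mean given $e_1,\dots,e_t$. Lemma 1(i), applied conditionally, gives $\|X_t-\widetilde X_t\|_4\lesssim\sum_{i\ge t}\|\partial_{-i}X_0\|_4$. Hence $\sum_t\|X_t-\widetilde X_t\|_4\lesssim1$.

Let $\widetilde I$ and $\widetilde Z$ be the periodogram of $\widetilde X$ and its centered version. Then
$$
4\pi\langle a,I-\widetilde I\rangle=(X-\widetilde X)^\top\mathsf C(a)(X+\widetilde X).
$$
Uniformly in $K$, we have $|\mathsf C(1_K)_{ts}|\lesssim(1+\operatorname{dist}(t-s,T\mathbb Z))^{-1}$. It follows that $E\|Z-\widetilde Z\|_*\lesssim\log T$.

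Lemma 3(i) also gives $\|\langle a,Z-\widetilde Z\rangle\|_2\lesssim T^{-1/2}|a|$. So the covariance matrices of $Z$ and $\widetilde Z$ differ by $O(T^{-1/2})$ in operator norm. A jointly Gaussian pair with the covariances of $(Z+H,\widetilde Z+H)$ has expected distance $\lesssim\sqrt{\log T}$, by Lemma 1(iii).

It therefore suffices to treat $\widetilde X$, with $c_0/2$ in place of $c_0$. We drop the tilde and read time indices modulo $T$. A cyclic shift of $(e_1,\dots,e_T)$ now shifts $X$. Conditional expectation commutes with differentiation, so for $n=1,2,3$:

> $(\ast)$ The sum of $\|\partial_{i_1}\cdots\partial_{i_n}X_t\|_m$ over all indices except any one is at most $A$.

**Step 2: dyadic cells and narrow frequency bands.** Put $L_j=2^{-j}N$, and let $J$ be the largest integer with $L_J\ge\log T$. The cells of level $j\le J$ are the sets $\{k:(i-1)L_j<k\le iL_j\}$, $i=1,\dots,2^j$. Let $Q_j$ be the orthogonal projection that averages over these cells. Put $Q_{-1}=0$ and $P_j=Q_j-Q_{j-1}$.

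Each $Q_j$ is a contraction for $\|\cdot\|_*$, since it interpolates partial sums linearly. Moreover,
$$
\operatorname{rank}P_j\le2^j,\qquad(P_j)_{kk}\lesssim L_j^{-1},\qquad|v|_\infty\lesssim L_j^{-1/2}|v|\quad(v\in\operatorname{ran}P_j).\tag{5}
$$

Fix $r\in[0,1]$. All bounds below are uniform in $r$. Define
$$
Y=X(e^r),\qquad\Gamma_{ts}=\sum_i(\partial_iX_t)(e^r)\,(\partial_iX_s)(e),\qquad\bar\Gamma=E\Gamma,\qquad\eta^u_t=\Gamma_{t,t+u}-\bar\Gamma_{t,t+u}.
$$
Gradients are now taken with respect to $(e,e')$. The matrix $\bar\Gamma$ is circulant. By $(\ast)$ and the product rule,
$$
\|\bar\Gamma\|_{op}+[X]_m+[Y]_m+\sum_{u\bmod T}[\eta^u]_{m/2}\lesssim1.\tag{6}
$$

Put $\ell=T^{2/5}$. Let $\mathcal S$ be the set of unit vectors $x\in\mathbb R^T$ whose Fourier coefficients vanish outside $\pm\mathcal I$, for some interval $\mathcal I\subset\{1,\dots,N\}$ of at most $3\ell$ integers. Such a vector satisfies $\sum_k|\hat x_k|\lesssim\sqrt\ell$. Hence
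$$
\sum_tx_t=0,\qquad|x|_\infty\lesssim\sqrt{\ell/T},\qquad|\widehat{xz}|_\infty\lesssim\sqrt{\ell/T}\,|\hat z|_\infty\quad(z\in\mathbb R^T).\tag{7}
$$
Define
$$
\nu_X=\sup_{x\in\mathcal S}|\nabla X^\top x|,\qquad\mu_X=L_J^{-1/2}\max_{\mathcal I\text{ cell of level }J}|\mathsf C(1_{\mathcal I})X| ,
$$
and define $\nu_Y,\mu_Y$ in the same way. They have the same laws as $\nu_X,\mu_X$. We claim that
$$
\|\nu_X\|_4+\|\mu_X\|_4\lesssim1,\qquad|\mathsf C(a)X|\lesssim\mu_X|a|\quad(a\in\operatorname{ran}Q_J).\tag{8}
$$

Taking $r=1$, we have $|\nabla X^\top x|^2=x^\top\bar\Gamma x+\sum_u\sum_tx_t\eta^u_tx_{t+u}$. By Parseval's identity and (7), the inner sum is $\lesssim\ell T^{-1/2}|\widehat{\eta^u}|_\infty$. Lemma 3(i) and (6) now bound $\nu_X$.

The function $|\mathsf C(1_{\mathcal I})X|$ has second moment $\lesssim L_J$, and its gradient has norm at most $\nu_X$. Lemma 1(i) therefore gives $\|\mu_X\|_4\lesssim1+(\log T/L_J)^{1/2}\lesssim1$. The last claim in (8) follows from the orthogonality of different frequency bands.

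The partial sums of $z-Q_Jz$ vanish at the ends of the cells of level $J$. Hence $E\|Z-Q_JZ\|_*\lesssim L_J(1+E\mu_X^2)\lesssim\log T$. By Lemma 1(iii), the same bound holds for $H$ and for $G\sim\mathcal N(0,\Sigma)$. It remains to bound $\mathcal W(Q_J(Z+H),Q_JG)$.

**Step 3: interpolation and triangular splitting.** Define the random bilinear form
$$
\tau_r(b,v)=(\mathsf C(b)Y)^\top\,\Gamma\,\mathsf C(v)X ,
$$
and let $\tau$ be the matrix of $(2\pi)^{-2}\int_0^1\tau_r\,dr$. By Lemma 1(ii), $E[Z\psi(Z)]=E[\tau\nabla\psi(Z)]$ for smooth Lipschitz $\psi$. In particular, $E\tau=\operatorname{Cov}(Z)$. Let $\bar\tau$ be the symmetric part of $\tau-E\tau$.

By Kantorovich duality and mollification, it suffices to consider test functions $\varphi=\varphi_0\circ Q_J$, where $\varphi_0$ is $1$-Lipschitz for $\|\cdot\|_*$ and has bounded continuous second derivatives. Take $G$ independent of $(e,e',H)$, and put $W_\theta=\sqrt{1-\theta}\,(Z+H)+\sqrt\theta\,G$. Integrating by parts in $Z$, $H$ and $G$ gives
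$$
\frac d{d\theta}E\varphi(W_\theta)=-\frac12E\operatorname{tr}\{\bar\tau\,\nabla^2\varphi(W_\theta)\}.
$$
Define
$$
\Xi=\sum_{j=0}^J(2Q_J-Q_j-Q_{j-1})\,\bar\tau\,P_j=\sum_jP_j\bar\tau P_j+2\sum_{j'>j}P_{j'}\bar\tau P_j .
$$
Then $\Xi+\Xi^\top=2Q_J\bar\tau Q_J$, while $\nabla^2\varphi=Q_J\nabla^2\varphi\,Q_J$. So $\bar\tau$ may be replaced by $\Xi$ in the trace. A further integration by parts in $G$ gives
$$
E\operatorname{tr}\{\Xi\nabla^2\varphi(W_\theta)\}=\theta^{-1/2}E\langle\Xi\Sigma^{-1}G,\nabla\varphi(W_\theta)\rangle .
$$
We integrate over $\theta$ and apply Lemma 1(iii) conditionally on $\Xi$. This yields
$$
\mathcal W\big(Q_J(Z+H),Q_JG\big)\le E\|\Xi\Sigma^{-1}G\|_*\lesssim\sqrt{\log T}\ E\max_K|\Xi^\top1_K| .\tag{9}
$$

We have $\Xi^\top1_K=\sum_jP_j\bar\tau b_{jK}$, where
$$
b_{jK}=(2Q_J-Q_j-Q_{j-1})1_K\in\operatorname{ran}Q_J .
$$
This vector is bounded by $2$ and is a step function with a bounded number of steps. For $j\ge1$ it vanishes outside the cell of level $j-1$ that contains $K$. In particular, its support has size $\lesssim L_j$. This localization is the purpose of the splitting.

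Define $S_K\in\mathbb R^N$ by $\langle v,S_K\rangle=\sum_j\tau_r(b_{jK},P_jv)$. Interchanging $e$ and $e^r$ preserves their joint law and transposes $\tau_r$. Therefore
$$
E\max_K|\Xi^\top1_K|\le\sup_rE\max_K|S_K-ES_K| .
$$
Apply Lemma 1(i) first to $S_K$ and then to the real functions $|S_K-ES_K|$. This gives
$$
E\max_K|S_K-ES_K|\lesssim\max_K\big(E\|\nabla S_K\|_{HS}^2\big)^{1/2}+\sqrt{\log T}\ E\max_K\|\nabla S_K\|_{op}.
$$
In view of (9), the proposition follows once we have shown
$$
\max_KE\|\nabla S_K\|^2_{HS}\lesssim\log T,\qquad E\max_K\|\nabla S_K\|_{op}\lesssim1.\tag{10}
$$

**Step 4: second moments.** Circulant matrices commute, so
$$
\tau_r(b,v)=Y^\top\bar\Gamma\,\mathsf C(bv)X+\sum_u\Lambda_u(b,v),\qquad\Lambda_u(b,v)=\langle\eta,yz\rangle .\tag{11}
$$
Here, for fixed $u$, we abbreviate $\eta=\eta^u$, $V_t=X_{t+u}$, $y=\mathsf C(b)Y$ and $z=\mathsf C(v)V$. Differentiation gives
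$$
\nabla\Lambda_u=\nabla\eta^\top(yz)+\nabla V^\top\mathsf C(v)(\eta y)+\nabla Y^\top\mathsf C(b)(\eta z).\tag{12}
$$
By Lemma 3(i), $\|y_tz_t\|_4\lesssim|b||v|/T$.

Each coordinate of $\mathsf C(v)(\eta y)$ is a bilinear form in $\eta$ and $Y$, whose matrix has Hilbert–Schmidt norm $2|b||v|/T$. Its mean is zero, because $E\eta_ty_t$ does not depend on $t$ and the rows of $\mathsf C(v)$ sum to zero. By Lemma 3(iii), its $L^4$-norm is $\lesssim[\eta]_8|b||v|/T$. The same holds for $\mathsf C(b)(\eta z)$. Lemma 3(ii) now gives
$$
\|\nabla\Lambda_u(b,v)\|_2\lesssim[\eta^u]_{m/2}T^{-1/2}|b||v| .
$$
Write $v_j=P_jv$. Using (6), and Lemma 3(iii) for the first term of (11), we obtain
$$
\|\nabla\langle v,S_K\rangle\|_2\lesssim\Big|\sum_jb_{jK}v_j\Big|+T^{-1/2}\sum_j|b_{jK}||v_j| .\tag{13}
$$
Square (13) and sum over orthonormal bases of the spaces $\operatorname{ran}P_j$. By (5),
$$
E\|\nabla S_K\|_{HS}^2\lesssim\sum_{j=0}^J\big(L_j^{-1}+2^j/T\big)|b_{jK}|^2\lesssim J+1 .
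$$
This is the first bound in (10).

For $j\le j'$, (5) and the size of the support of $b_{j'K}$ give $|\langle b_{jK}v_j,b_{j'K}v_{j'}\rangle|\lesssim2^{-(j'-j)/2}|v_j||v_{j'}|$. Together with (13), this shows that
$$
\Big|\sum_jb_{jK}v_j\Big|\lesssim|v|,\qquad\|\nabla\langle v,S_K\rangle\|_2\lesssim|v| .\tag{14}
$$

To prove the second bound in (10), call a level $j$ *coarse* if $L_j>\ell$ and *fine* otherwise. Split $S_K=S_K^c+S_K^f$ accordingly.

**Step 5: coarse levels.** We use second derivatives, in the spirit of Chatterjee (2009). Let $\partial_x$ be the derivative in direction $x$, and put
$$
\mathfrak h=\max_K\sup_{|x|=1}\|\partial_x\nabla S_K^c\|_{HS}.
$$
We first show that
$$
\|\mathfrak h\|_2\lesssim T^{4/m-1/5}\log^2T.\tag{15}
$$

Call an array *$\beta$-bounded* if, whenever one index is fixed, the sum of the absolute values over the other indices is at most $\beta$. For a vector this means that its maximum norm is at most $\beta$. Contracting two arrays along one index multiplies their bounds. A $\beta$-bounded matrix has operator norm at most $\beta$.

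By $(\ast)$ there is a random $\beta$ with $\|\beta\|_m\lesssim T^{1/m}$ such that $X$ and its derivative arrays of orders one to three are $\beta$-bounded, both at $e$ and at $e^r$.

Fix $K$ and a level $j$, and put $\omega=\Gamma^\top\mathsf C(b_{jK})Y$. By Lemma 4 and the product rule, $\omega$, $\nabla\omega$ and $\nabla^2\omega$ are $\beta'$-bounded with $\beta'\lesssim\beta^3\log T$. For $v\in\operatorname{ran}P_j$ we have $\langle v,S_K\rangle=\omega^\top\mathsf C(v)X$. Hence $\partial_x\nabla\langle v,S_K\rangle$ equals
$$
\nabla\omega^\top\mathsf C(v)\partial_xX+\nabla X^\top\mathsf C(v)\partial_x\omega+(\partial_x\nabla\omega)^\top\mathsf C(v)X+(\partial_x\nabla X)^\top\mathsf C(v)\omega .\tag{16}
$$
Let $v$ run through an orthonormal basis of $\operatorname{ran}P_j$. By (5) and Lemma 4, every $z\in\mathbb R^T$ satisfies
$$
\sum_v|\mathsf C(v)z|^2\lesssim\frac{|z|^2}{L_j},\qquad\sum_v(\mathsf C(v)z)_s^2=\sup_{v\in\operatorname{ran}P_j,\,|v|=1}(\mathsf C(v)z)_s^2\lesssim\frac{|z|_\infty^2\log^2T}{L_j}.
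$$
By the first inequality, the squared norms of the first two terms in (16) sum to $\lesssim\beta^2\beta'^2/L_j$. For the third term, Cauchy–Schwarz gives
$$
|(\partial_x\nabla\omega)^\top\mathsf C(v)X|^2\le\beta'\sum_{s,i,i'}|\partial_i\partial_{i'}\omega_s|\,x_{i'}^2\,(\mathsf C(v)X)_s^2 .
$$
By the second inequality, the sum of this over $v$ is $\lesssim\beta^2\beta'^2\log^2T/L_j$. The fourth term is treated in the same way. So level $j$ contributes $\lesssim\beta^4L_j^{-1/2}\log^2T$ to $\mathfrak h$. Summing over the coarse levels proves (15).

Let $\mathcal G_K=\nabla S_K^c(\nabla S_K^c)^\top$. By (14), $\|E\mathcal G_K\|_{op}\lesssim1$. The definition of $\mathfrak h$ gives
$$
\big|\nabla\|\nabla S_K^c\|_{HS}\big|\le\mathfrak h,\qquad\|\nabla\mathcal G_K\|_{HS}\le2\mathfrak h\,\|\nabla S_K^c\|_{HS}.
$$
Lemma 1(i) and the first bound in (10) yield $\big\|\max_K\|\nabla S_K^c\|_{HS}\big\|_2\lesssim\sqrt{\log T}\,(1+\|\mathfrak h\|_2)$. A second application of Lemma 1(i) gives
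$$
E\max_K\|\mathcal G_K-E\mathcal G_K\|_{HS}\lesssim\log T\ \|\mathfrak h\|_2(1+\|\mathfrak h\|_2)\lesssim1,
$$
by (15) and $m>20$. Thus $E\max_K\|\nabla S^c_K\|_{op}^2\lesssim1$.

**Step 6: fine levels.** For given $K$, all fine $b_{jK}$ are supported in one interval $\mathcal I$ of at most $3\ell$ integers. We bound the gradients of the terms in (11) uniformly in $K$ and in $|v|\le1$.

The first terms of (11) add up to $Y^\top\bar\Gamma\mathsf C(a)X$ with $a=\sum_{j\text{ fine}}b_{jK}v_j$. This vector lies in $\operatorname{ran}Q_J$, is supported in $\mathcal I$, and satisfies $|a|\lesssim1$ by (14). Hence $\bar\Gamma\mathsf C(a)X$ and $\bar\Gamma^\top\mathsf C(a)Y$ are multiples of elements of $\mathcal S$. By (8), the gradient of this term has norm $\lesssim\nu_Y\mu_X+\nu_X\mu_Y$, which has bounded expectation.

Now fix $u$ and a fine level $j$. Use the notation of (12), with $b=b_{jK}$ and a unit vector $v\in\operatorname{ran}P_j$. Put
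$$
\zeta=\|\nabla\eta\|_{op}|\hat V|_\infty+\|\nabla V\|_{op}|\hat\eta|_\infty .
$$
Lemma 3(i) gives $\|\zeta\|_2\lesssim[\eta]_{m/2}T^{2/m}\sqrt{\log T}$. Since $|\mathsf C(v)z'|\le\sqrt2\,|\widehat{z'}|_\infty$ for every $z'\in\mathbb R^T$, (7) implies
$$
|\nabla\eta^\top(xz)|+|\nabla V^\top\mathsf C(v)(\eta x)|\lesssim\sqrt{\ell/T}\,\zeta\qquad\text{for all }x\in\mathcal S.\tag{17}
$$
The vector $y$ is a multiple of an element of $\mathcal S$, and $|y|\lesssim\mu_Y\sqrt\ell$ by (8). So the first two terms in (12) have norm $\lesssim\mu_Y\ell T^{-1/2}\zeta$.

The vector $\mathsf C(b)(\eta z)$ is also a multiple of an element of $\mathcal S$. Its norm is at most $2|\mathsf C(1_{\mathcal I})(\eta z)|$. So the third term in (12) has norm at most $2\nu_Y\sup_{x\in\mathcal S}\Phi(x)$, where
$$
\Phi(x)=\sup_{v\in\operatorname{ran}P_j,\,|v|=1}\langle x,\eta\,\mathsf C(v)V\rangle .
$$
Fix $x\in\mathcal S$. Then $\langle x,\eta\,\mathsf C(v)V\rangle$ is a bilinear form in $\eta$ and $V$ whose matrix has Hilbert–Schmidt norm $(2/T)^{1/2}$. Its mean is zero because $\sum_tx_t=0$. Summing Lemma 3(iii) over an orthonormal basis of $\operatorname{ran}P_j$ gives
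$$
E\Phi(x)^2\lesssim[\eta]^2_{m/2}2^j/T\lesssim[\eta]_{m/2}^2/L_j .
$$
Moreover, $|\nabla\Phi(x)|\lesssim\sqrt{\ell/T}\,\zeta$ by (17).

The set $\mathcal S$ is a union of at most $N$ unit spheres in subspaces of dimension at most $6\ell$, and $\Phi$ is a seminorm. Hence $\sup_{\mathcal S}\Phi$ is at most twice the maximum over a fixed set of at most $N5^{6\ell}$ points. Lemma 1(i) gives
$$
\Big\|\sup_{\mathcal S}\Phi\Big\|_2\lesssim[\eta]_{m/2}L_j^{-1/2}+\ell T^{-1/2}\|\zeta\|_2 .
$$
Altogether,
$$
E\max_K\sup_{v\in\operatorname{ran}P_j,\,|v|=1}|\nabla\Lambda_u(b_{jK},v)|\lesssim[\eta^u]_{m/2}\big(L_j^{-1/2}+T^{2/m-1/10}\sqrt{\log T}\big).
$$
By (6) and $m>20$, the sum over $u$ and over the fine levels is bounded. Thus $E\max_K\|\nabla S_K^f\|_{op}\lesssim1$. This proves (10) and the proposition. ∎

***Proof of Theorem 1.*** (i) In this proof constants may depend on the process. We first show that
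$$
\mathcal W\big(Z,\mathcal N(0,\Sigma_T)\big)\lesssim\log T.\tag{18}
$$
Since $\Sigma_T$ may be nearly singular, Proposition 1 cannot always be applied with $H=0$.

Consider on $L^2[0,\pi]$ the operator
$$
\mathcal Kv=f^2v+\frac1{2\pi}\int_0^\pi\kappa(\cdot,\mu)v(\mu)\,d\mu .
$$
Identify $\mathbb R^N$ isometrically with the step functions on $N$ equal subintervals of $[0,\pi]$. By Lemma 2,
$$
|a^\top\Sigma_Ta-\langle a,\mathcal Ka\rangle|\lesssim|a|^2/T\qquad(a\in\mathbb R^N).\tag{19}
$$
Hence $\mathcal K$ is nonnegative. It is a compact perturbation of an invertible operator. So its kernel is finite dimensional, and $\mathcal K$ is bounded below on the orthogonal complement of the kernel.

An element $v$ of the kernel is Lipschitz, because $v=-(2\pi f^2)^{-1}\int\kappa(\cdot,\mu)v(\mu)\,d\mu$. Project an orthonormal basis of the kernel onto the step functions. The resulting vectors $v_i\in\mathbb R^N$ are within $O(1/T)$ of the basis elements, and they satisfy $\|v_i\|_{BV}\lesssim T^{-1/2}$ and $\|v_i\|_*\lesssim T^{1/2}$. Let $\Pi$ be the orthogonal projection onto their span, with $\Pi=0$ if the kernel is trivial. Summation by parts and (19) give, for some $c_0>0$ and all large $T$,
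$$
\|\Pi z\|_*\lesssim\|z\|_*,\qquad\Sigma_T+\Pi\succeq c_0\mathrm{Id},\qquad\operatorname{tr}(\Pi\Sigma_T\Pi)\lesssim T^{-1}.
$$

Let $H\sim\mathcal N(0,\Pi)$ and $G\sim\mathcal N(0,\Sigma_T)$ be independent of each other and of the data. Proposition 1 gives $\mathcal W(Z+H,G+H)\lesssim\log T$. The map $\mathrm{Id}-\Pi$ annihilates $H$ and is bounded for $\|\cdot\|_*$. Hence $\mathcal W(Z-\Pi Z,G-\Pi G)\lesssim\log T$. Finally,
$$
E\|\Pi Z\|_*+E\|\Pi G\|_*\le2\{N\operatorname{tr}(\Pi\Sigma_T\Pi)\}^{1/2}\lesssim1 .
$$
This proves (18).

Let $G'_k=\frac{\sqrt T}{2\pi}\{\mathbb G(\lambda_k)-\mathbb G(\lambda_{k-1})\}$. By Lemma 2, $\|\operatorname{Cov}(G')-\Sigma_T\|_{op}\lesssim T^{-1}$. Lemma 1(iii) and (18) give $\mathcal W(Z,G')\lesssim\log T$. Choose an optimal coupling, and generate the path $\mathbb G_T$ from its conditional law given $G'$.

The increments of $\mathbb G$ have variance $\lesssim|\lambda-\mu|$. By Dudley's bound, its expected maximal oscillation over intervals of length $2\pi/T$ is $\lesssim(\log T/T)^{1/2}$. Lemma 2 also gives $\sup_\lambda|EF_T(\lambda)-F(\lambda)|\lesssim T^{-1}$. The left side of (1) is therefore at most
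$$
2\pi T^{-1/2}E\|Z-G'\|_*+O\big((\log T/T)^{1/2}\big)\lesssim T^{-1/2}\log T .
$$

(ii) The process $\sqrt T(F_T-F)$ has a jump of size $2\pi I_k/\sqrt T$ at $\lambda_k$. Its uniform distance from any continuous function is thus at least $\pi\max_kI_k/\sqrt T$.

Let $\delta_m(i)$ be the $L^m$-norm of the change in $X_0$ when $e_{-i}$ is replaced by an independent copy. Lin and Liu (2009, Theorem 2.2) show that $\max_kI_k/f_k-\log N$ has a Gumbel limit, provided that $m>2$, $\min f>0$ and $\sum_{i\ge n}\delta_m(i)=o(1/\log n)$. By Lemma 1(i), $\delta_m(i)\lesssim\|\partial_{-i}X_0\|_m$, so this sum is $O(1/n)$. Hence $\max_kI_k\ge c_f(1-o_P(1))\log T$, which proves (ii). ∎

***Proof of Theorem 2.*** The matrix $c=(c_{hj})$ is symmetric. Put $d_h=\sum_j|c_{hj}|$. Then $0\preceq\operatorname{diag}(d)-c\preceq2\operatorname{diag}(d)$, and $\sum_h(1+|h|)d_h\lesssim1$ by Lemma 2.

Let $R_1$ and $R_2$ be centered Gaussian series in the functions $\cos(h\lambda)$, whose coefficients have covariance matrices $\operatorname{diag}(d)$ and $\operatorname{diag}(d)-c$, respectively. Their covariance functions differ by $\kappa$. Both processes have bounded variances, and their increments have variances $\lesssim|\lambda-\mu|$. By the inequalities of Dudley and Borell, they are continuous and their suprema are sub-Gaussian with uniform constants.

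Choose $C_0$ such that $\|\mathsf E_T\|_{op}\le C_0/T$ in (4). Let $V_1$ and $V_2$ be centered Gaussian vectors with covariances $C_0T^{-1}\mathrm{Id}$ and $C_0T^{-1}\mathrm{Id}-\mathsf E_T$. With all ingredients independent, put
$$
H_k=T^{-1/2}R_2(\lambda_k)+V_{2,k},\qquad G_k=f_k\xi_k+T^{-1/2}R_1(\lambda_k)+V_{1,k}.
$$
By (4), $\operatorname{Cov}(Z+H)=\operatorname{Cov}(G)\succeq c_f^2\mathrm{Id}$, and $\operatorname{Cov}(H)$ is bounded in operator norm. By Proposition 1, we can couple $Z+H$ and $G$ so that $E\|Z+H-G\|_*\lesssim\log T$. Generate the ingredients of each side from their conditional laws. Then (2) holds with $R=R_1-R_2$ and
$$
\varepsilon=(Z+H-G)+V_1-V_2+(EI_k-f_k)_{k\le N} .
$$
Lemma 1(iii) and Lemma 2 bound the last three terms. ∎

***Proof of Theorem 3.*** We may assume that $\Delta_T$ is smaller than a fixed small constant. Put $\delta=\Delta_T/\sqrt{\log T}$, and use the variables $\xi_k$ of Theorem 2 to define $D^*$. Write $\xi(M,\lambda)=\sum_ka_k\xi_k/s_M(\lambda)$. By (2) and Lemma 5,
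$$
\Big|\frac{\widehat f_M(\lambda)-f_M(\lambda)}{s_M(\lambda)}-f(\lambda)\xi(M,\lambda)\Big|\lesssim\frac{|\sum_ka_k(f_k-f(\lambda))\xi_k|}{s_M(\lambda)}+\frac{\|R\|_\infty}{\sqrt M}+\sqrt{\frac MT}\,(1+\|\varepsilon\|_*).\tag{20}
$$
The Gaussian variable in the first term on the right has variance $\lesssim M^{-2}$. Both Gaussian processes in (20) are Lipschitz in $\lambda$, with constants bounded by $|\xi|$ times a power of $T$. Discretization and a union bound therefore give $ED^*\lesssim\sqrt{\log T}$. They also show that, with probability $1-O(1/T)$, we have $D^*\lesssim\sqrt{\log T}$ and the first term on the right of (20) is uniformly $\lesssim\delta$.

By Theorem 2, $\|R\|_\infty\lesssim\sqrt{\log T}$ with probability $1-O(1/T)$. Markov's inequality gives
$$
P\big(\sqrt{M_+/T}\,\|\varepsilon\|_*>\delta\big)\lesssim\delta^{-1}\sqrt{M_+/T}\,\log T\le\Delta_T .
$$
So, outside an event of probability $O(\Delta_T)$, the right side of (20) is $\lesssim\delta$ for all $M$ and $\lambda$. Since $\|f_M-f\|_\infty\lesssim1/M$ by Lemma 2, we then also have
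$$
\|\widehat f_M-f\|_\infty\lesssim M^{-1}+(M\log T/T)^{1/2}\lesssim\delta^2\qquad(M\in\mathcal M).\tag{21}
$$
By Assumption 2, it follows that $|D-D^*|\lesssim\delta+\delta^2\sqrt{\log T}\lesssim\delta$.

The variable $D^*$ is the supremum of the absolute value of a centered Gaussian process with unit variances. Corollary 2.1 of Chernozhukov et al. (2014) therefore gives $\sup_xP(|D^*-x|\le\epsilon)\le4\epsilon(ED^*+1)$ for all $\epsilon>0$. Taking $\epsilon$ to be a constant multiple of $\delta$ completes the proof. ∎

***Proof of Theorem 4.*** For the set $\mathcal M$ in Step 1 we have $\Delta_T\to0$. By Theorem 3 and (21), the event
$$
\{D\le q\}\cap\{f/2\le\widehat f_M\le2f\text{ for all }M\in\mathcal M\}
$$
has probability at least $1-\alpha-o(1)$, uniformly over the classes. We work on this event. There $\|\widehat f_M-f_M\|_\infty\le r_M$, and by Lemma 5,
$$
r_M\asymp q\,s_M(\lambda)\widehat f_M(\lambda)\asymp q\sqrt{M/T}.
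$$
Also $1\lesssim q\lesssim\sqrt{\log T}$. Put $M_*=(T/q^2)^{1/(2s+1)}$, so that $M_*^{-s}=q\sqrt{M_*/T}$. Uniformly in $s\in[1,\bar s]$, this number lies between two fixed powers of $T$ with exponents in $(0,1)$.

By (3), there is $M_1\in\mathcal M$ with $M_1\asymp M_*$ such that $\|f_M-f\|_\infty\le r_M$ for all $M\ge M_1$ in $\mathcal M$. Then $M_1$ passes the test in Step 2, so $\widehat M\le M_1$. Comparing $\widehat M$ with $M_1$ gives
$$
B^{-1}\widehat M^{-s}\le\|f_{\widehat M}-f\|_\infty\le3r_{\widehat M}+4r_{M_1}\lesssim M_*^{-s}.
$$
Thus $\widehat M\asymp M_*$, and $\widetilde M=u_T\widehat M$ for large $T$.

At every $\lambda$, the quantity $q\,s_{\widetilde M}(\lambda)\widehat f_{\widetilde M}(\lambda)$ is of order $u_T^{1/2}M_*^{-s}$, and it bounds $|\widehat f_{\widetilde M}(\lambda)-f_{\widetilde M}(\lambda)|$. By (3), the bias is $\lesssim u_T^{-s}M_*^{-s}$, which is smaller by a factor $O(u_T^{-3/2})$. For large $T$ it is absorbed by the factor $1+u_T^{-1}$ in Step 3. Hence the band contains $f$, and its width is
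$$
\lesssim u_T^{1/2}M_*^{-s}\lesssim u_T^{1/2}(\log T/T)^{s/(2s+1)}.\qquad∎
$$
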